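\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A sieve weight modulo prime squares]{A Sieve Weight Modulo Prime Squares and \\ Additive Decompositions of Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elsholtz and Stadlmann proved a sieve estimate modulo prime squares and used it to bound the summands in any non-trivial additive decomposition of the set of sums of two squares. We give short proofs of both results. They rest on one explicit sieve weight, whose mean is found by computing a variance.

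The bounds also improve. If $\cA_1+\cA_2$ is the set of sums of two squares and $|\cA_1|,|\cA_2|\geq 2$, then
$\sqrt{x}/(\log x)^{5/2} \ll |\cA_i\cap[1,x]| \ll \sqrt{x}(\log x)^2$.
The previous exponents of $\log x$ were $9/2$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a simple way to sieve a set by residue classes modulo $p$ which it is allowed to meet, but only in a few classes modulo $p^2$. Such conditions arise in a variant of Ostmann's problem.

\medskip
Ostmann~\cite{Ostmann} conjectured that no sumset $\cB_1+\cB_2$ with $|\cB_1|,|\cB_2|\geq 2$ agrees with the primes up to finitely many exceptions. By combining the large sieve with Gallagher's larger sieve, Elsholtz~\cite{Els01} showed that both summands would have $x^{1/2}(\log x)^{O(1)}$ elements up to $x$. The logarithmic factors were reduced by Elsholtz~\cite{Els06}, Elsholtz and Harper~\cite{EH} and Leonetti~\cite{Leonetti}, and OpenAI~\cite{OpenAI} has announced a proof of the conjecture.

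\subsection{Decompositions of sums of squares}
Let $\cS=\{0,1,4,9,\dots\}$. Elsholtz and Stadlmann~\cite[Theorem~1]{ES} proved that the summands of a non-trivial decomposition $\cA_1+\cA_2=\cS+\cS$ satisfy
\begin{align}\label{eq:ES}
\sqrt{x}/(\log x)^{9/2} \ll |\cA_i\cap[1,x]| \ll \sqrt{x}(\log x)^4.
\end{align}
We prove this in the following stronger form.

\begin{thm}\label{thm:main}
Let $\cA_1$ and $\cA_2$ be sets of integers, each with at least two elements, such that $\cA_1+\cA_2=\cS+\cS$. For $i\in\{1,2\}$ and all large $x$, we have
\begin{align*}
\sqrt{x}/(\log x)^{5/2} \ll |\cA_i\cap[1,x]| \ll \sqrt{x}(\log x)^2,
\end{align*}
where the constants and the threshold for $x$ may depend on the two sets.
\end{thm}

\subsection{A sieve estimate modulo prime squares}
We divide the sifting primes into blocks, and each block contributes one factor to the upper bound.

\begin{defn}[The factor attached to a block of primes]\label{def:rho}
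Let $\Theta$ be a positive integer. For each prime $p$ under consideration, let $\Omega(p)$ be a proper subset of $\Z/p\Z$, and put
\[
\omega(p)=|\Omega(p)|, \qquad g(p)=\frac{\omega(p)}{p-\omega(p)}.
\]
A set $\cA\subseteq\Z$ is \emph{$\Theta$-restricted at $p$} if, for each $c\in\Omega(p)$, the elements of $\cA$ in the class $c$ lie in at most $\Theta$ classes modulo $p^2$. For a finite set $\cP$ of primes, put
\[
G(\cP)=\sum_{p\in\cP}g(p), \qquad
\rho(\cP)=\frac{1}{1+G(\cP)}\Bigg(1+2\Theta\sum_{p\in\cP}\frac{g(p)}{p}\Bigg).
\]
\end{defn}

\begin{thm}\label{thm:sieve}
Let $M_1,\dots,M_k\geq 1$ satisfy $M_1\cdots M_k\leq N^{1/2}$, and let $\cP_1,\dots,\cP_k$ be pairwise disjoint sets of primes with $\cP_i\subseteq[1,M_i]$. If $\cA\subseteq\Z\cap[0,N]$ is $\Theta$-restricted at every prime in $\cP_1\cup\dots\cup\cP_k$, then
\[
|\cA|\leq 3N\rho(\cP_1)\cdots\rho(\cP_k).
\]
\end{thm}

For a block $\cP\subseteq[\frac12M,M]$ with $G(\cP)>0$, the definition gives at once
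\begin{align}\label{eq:dyadic}
\rho(\cP)\leq \frac{1}{G(\cP)}+\frac{4\Theta}{M}.
\end{align}
By placing all blocks in one such interval, we recover the sieve estimate of Elsholtz and Stadlmann~\cite[Theorem~3]{ES}, including its explicit constant. This corollary is not needed for Theorem~\ref{thm:main}.

\begin{cor}\label{cor:ES}
Let $k\geq1$ be an integer with $M^k\leq N^{1/2}$. Let $\cP\subseteq[\frac12M,M]$ be a non-empty set of primes, each with $0<\omega(p)<p$, and write $G=G(\cP)$. Assume that
\[
c^*=\frac13-\frac{k}{G}\max_{p\in\cP}g(p)
\quad\text{and}\quad
d^*=\frac{(c^*)^k}{2^{k+5}k}-\frac{k}{G}\max\Big\{1,\max_{p\in\cP}\frac{1}{g(p)}\Big\}
\]
are positive, and set
\[
\xi=64\Big(\frac{32\Theta}{c^*d^*}\Big)^k\max\Big\{\frac{d^*}{32\Theta},\frac{|\cP|}{M},\frac{G}{M}\Big\}^k.
\]
If $\cA\subseteq\Z\cap[1,N]$ is $\Theta$-restricted at every $p\in\cP$, then
\[
|\cA|\leq 2N\xi\Bigg(\sum_{\substack{p_1,\dots,p_k\in\cP\\ p_1>\dots>p_k}}g(p_1)\cdots g(p_k)\Bigg)^{-1}.
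\]
\end{cor}

\subsubsection{Comparison with the proof of Elsholtz and Stadlmann}
The sieve estimate in~\cite{ES} is derived from the large sieve inequality. That derivation uses an averaging inequality over residue classes, a case distinction according to how often $\cA$ meets the restricted classes, and several moment estimates. The bounds~\eqref{eq:ES} are then reached in stages, which also call on Brun's sieve, Montgomery's sieve, the Johnsen--Selberg prime power sieve~\cite{Johnsen,Selberg}, the larger sieve, and an upper bound for the product of the two counting functions.

Here Theorem~\ref{thm:sieve} is proved directly, and the only other sieve argument is the pair count behind the larger sieve. Since the blocks may have very different sizes and $k$ may grow with $N$, Theorem~\ref{thm:sieve} serves as both the small sieve and the large sieve.

\subsubsection{Comparison with classical sieves}
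Our weight for one block is a square plus a correction term. The square is Selberg's weight supported on $1$ and the primes, and its mean comes from a variance calculation of the kind introduced by Tur\'an~\cite{Turan}. Multiplying upper bound weights over disjoint blocks is the idea of the Brun--Hooley sieve~\cite{Hooley,FH}. Removing error terms by a majorant with compactly supported Fourier transform is standard in the theory of the large sieve; see~\cite{Montgomery}. What we add is the correction term, which carries the information modulo $p^2$.

\subsection{Additional context}
The plan of feeding the larger sieve for one summand into a large sieve for the other is due to Elsholtz~\cite{Els01}, and was adapted to $\cS+\cS$ in~\cite{ES}. Our last step lowers the exponent from $4$ to $2$ by using elements larger than $x$. It mirrors the same improvement for the primes in~\cite{Els06}; see also~\cite[Section~2.3]{EH}. Leonetti~\cite[Section~3]{Leonetti} uses a related second moment argument to count integers which lie in $\Omega(p)$ for unusually few primes $p$.

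\subsection{Structure of the paper}
Section~\ref{sec:sieve} constructs the weight and proves Theorem~\ref{thm:sieve} and Corollary~\ref{cor:ES}. Section~\ref{sec:sumsets} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:sieve}.

\subsection{Notation}
The letters $p$, $p'$ and $p_i$ are reserved for primes, and logarithms are natural. If $f:\Z\to\mathbb{R}$ is periodic, $\E f$ is its mean over a period. By the Chinese remainder theorem, functions with pairwise coprime periods are independent with respect to $\E$. We say that $f$ has \emph{level} $D$ if it is a finite sum of real functions, each of which has a period at most $D$. A product of functions of levels $D_1$ and $D_2$ has level $D_1D_2$.

\subsection{Standard estimates}
Apart from Poisson summation, we quote three classical facts. As $y\to\infty$,
\begin{align}
|(\cS+\cS)\cap[0,y]| &\gg \frac{y}{\sqrt{\log y}}, \label{eq:landau}\\
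\sum_{\substack{p\leq y\\ p\equiv 3 \bmod 4}}\frac1p &=\frac12\log\log y+C_0+o(1), \label{eq:mertens}\\
\sum_{\substack{y/2<p\leq y\\ p\equiv 3 \bmod 4}}\log p &\asymp y, \label{eq:pnt}
\end{align}
where $C_0$ is a constant. The first is due to Landau~\cite{Landau}. The others come from Mertens' theorem and the prime number theorem in arithmetic progressions~\cite[Chapters~4 and~11]{MV}.

\section{Sieving modulo prime squares}\label{sec:sieve}

\subsection{Proof idea}
Let $t(n)$ be a weighted count of the primes $p$ in a block for which $n$ lies in $\Omega(p)$. If $\cA$ avoided these classes, then $(1-t)^2$ would majorize its indicator function. In our setting it need not, but we can repair this by adding $2t$, because
\[
(1-t)^2+2t=1+t^2\geq 1.
\]
The repair is needed only on the classes modulo $p^2$ that $\cA$ actually meets, so it adds little to the mean. It also leaves the level unchanged, since the square already involves moduli $pp'$ of the same size as $p^2$.

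\subsection{Summing a weight over an interval}

\begin{lemma}\label{lem:fejer}
If $W:\Z\to[0,\infty)$ has level $N\geq1$, then $\sum_{0\leq n\leq N}W(n)\leq 3N\,\E W$.
\end{lemma}

\begin{proof}
The Fej\'er kernel $K(t)=(\frac{\sin\pi t}{\pi t})^2$ has Fourier transform $\widehat K(u)=\max\{0,1-|u|\}$. For integers $r$ and $1\leq q\leq N$, Poisson summation gives
\[
\sum_{n\equiv r \bmod q}K\Big(\frac nN-\frac12\Big)
=\frac Nq\sum_{h\in\Z}\widehat K\Big(\frac{hN}{q}\Big)e^{2\pi i h(r-N/2)/q}=\frac Nq.
\]
By linearity, $\sum_{n\in\Z}K(\frac nN-\frac12)W(n)=N\,\E W$. Every term is non-negative, and $K(\frac nN-\frac12)\geq 4/\pi^2>1/3$ for $0\leq n\leq N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sieve}}
Fix one block $\cP=\cP_i$ and write $G=G(\cP)$. For $p\in\cP$, let $\alpha_p$ be the indicator function of the integers whose class modulo $p$ is in $\Omega(p)$. Let $\beta_p$ be the indicator function of those among them which are congruent modulo $p^2$ to an element of $\cA$. Then
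\[
\alpha_p=\beta_p \text{ on } \cA,\qquad
\E\alpha_p=\frac{\omega(p)}{p},\qquad
\E\beta_p\leq\frac{\Theta\,\omega(p)}{p^2}.
\]
Define
\[
X=\sum_{p\in\cP}\frac{p\,\alpha_p}{p-\omega(p)},\qquad
Y=\sum_{p\in\cP}\frac{p\,\beta_p}{p-\omega(p)},\qquad
W_i=\Big(1-\frac{X}{1+G}\Big)^2+\frac{2Y}{1+G}.
\]
Clearly $W_i\geq0$. On $\cA$ we have $X=Y$, so $W_i=1+X^2/(1+G)^2\geq1$ there. Each term in the expansion of $W_i$ has period $1$, $p$, $pp'$ or $p^2$ with $p,p'\in\cP$, so $W_i$ has level $M_i^2$.

The summands of $X$ are independent. The one indexed by $p$ has mean $g(p)$ and variance
\[
\Big(\frac{p}{p-\omega(p)}\Big)^2\,\frac{\omega(p)}{p}\Big(1-\frac{\omega(p)}{p}\Big)=g(p).
\]
Thus $X$ has mean $G$ and variance $G$, and $\E(1+G-X)^2=1+G$. Together with $\E Y\leq\Theta\sum_{p\in\cP}g(p)/p$, this gives $\E W_i\leq\rho(\cP_i)$.

Now put $W=W_1\cdots W_k$. This function is non-negative, is at least $1$ on $\cA$, and has level $(M_1\cdots M_k)^2\leq N$. Its factors are independent, because the blocks are disjoint. By Lemma~\ref{lem:fejer},
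\[
|\cA|\leq\sum_{0\leq n\leq N}W(n)\leq 3N\prod_{i=1}^k\E W_i\leq 3N\prod_{i=1}^k\rho(\cP_i),
\]
as required. \qed

\subsection{Proof of Corollary~\ref{cor:ES}}
Distribute the primes of $\cP$ one at a time among $k$ blocks, always choosing a block $\cP_i$ for which $G(\cP_i)$ is currently smallest. The $k$ sums never differ by more than $\max_{p\in\cP}g(p)$. As $c^*<1/3$, at the end every block satisfies
\[
G(\cP_i)\geq\frac Gk-\max_{p\in\cP}g(p)=\Big(\frac23+c^*\Big)\frac Gk\geq\frac{3c^*G}{k}.
\]
Put $R=\max\{1,32\Theta G/(d^*M)\}$, so that $\xi\geq64(R/c^*)^k$. By~\eqref{eq:dyadic} and $d^*<1/64$,
\[
\rho(\cP_i)\leq\frac{k}{3c^*G}+\frac{d^*R}{8G}
\leq\Big(\frac13+\frac1{512}\Big)\frac{kR}{c^*G}\leq\frac{k}{e}\cdot\frac{R}{c^*G}.
\]
Since $(k/e)^k\leq k!$, Theorem~\ref{thm:sieve} gives $|\cA|\leq\frac{3}{64}N\xi\,k!/G^k$. This suffices, because the sum over $p_1>\dots>p_k$ in the statement is at most $G^k/k!$. \qed

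\section{Bounds for sumset decompositions}\label{sec:sumsets}

We now prove Theorem~\ref{thm:main}. Let $\cA+\cB=\cS+\cS$ with $|\cA|,|\cB|\geq2$. Both sets are bounded below, and $\min\cA+\min\cB=0$. Translating them in opposite directions changes their counting functions by $O(1)$, so we may assume that both minima are $0$. Write
\[
A(x)=|\cA\cap[0,x]|,\qquad B(x)=|\cB\cap[0,x]|.
\]
Implied constants may depend on $\cA$ and $\cB$. By~\eqref{eq:landau},
\begin{align}\label{eq:product}
A(x)B(x)\gg x/\sqrt{\log x}.
\end{align}

\subsection{Residue class structure}
Let $v(p)$ be the number of classes modulo $p$ met by the whole set $\cA$. If a prime $p\equiv3\bmod4$ divides a sum of two squares, then so does $p^2$. Hence, for such $p$ and any $a\in\cA$, $b\in\cB$,
\[
b\equiv-a \bmod p\quad\Longrightarrow\quad b\equiv-a \bmod p^2.
\]
So $\cB$ is $1$-restricted at $p$ whenever $\Omega(p)$ consists of classes $-a \bmod p$ with $a\in\cA$. We will apply Theorem~\ref{thm:sieve} only to $\cB\cap[0,x]$, with $N=x$, $\Theta=1$ and primes $p\equiv3\bmod4$. We are free to choose any $\omega(p)\leq\min\{v(p),p-1\}$.

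\subsection{A first lower bound}

\begin{lemma}\label{lem:small}
For all large $x$, we have $A(x)\geq(\log x)^5$.
\end{lemma}

\begin{proof}
Fix an integer $r$ with $2\leq r\leq|\cA|$. There is a $p_0>r$ such that $v(p)\geq r$ for all $p>p_0$. Take $\omega(p)=r$ for the primes in the blocks
\[
\cP_i=\{p\equiv3\bmod4:\ p>p_0,\ M_{i-1}<p\leq M_i\},\qquad\text{where } M_i=\exp(e^i).
\]
By~\eqref{eq:mertens}, $\sum_{p\in\cP_i}1/p\to1/2$ as $i\to\infty$. Since $g(p)=r/(p-r)$, it follows that $G(\cP_i)\to r/2$ and $\rho(\cP_i)\to(1+r/2)^{-1}$.

Let $k=\lfloor\log\log x\rfloor-2$. Then $M_1\cdots M_k\leq\exp(2e^k)\leq x^{1/2}$, and Theorem~\ref{thm:sieve} gives
\[
B(x)\leq 3x(1+r/2)^{-k+o(k)}=x(\log x)^{-\log(1+r/2)+o(1)}.
\]
By~\eqref{eq:product},
\[
A(x)\geq(\log x)^{\log(1+r/2)-1/2-o(1)}.
\]
As $\log2>1/2$, the case $r=2$ shows that $\cA$ is infinite. Every fixed $r\geq 2$ is therefore allowed, and we choose one with $\log(1+r/2)\geq6$.
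\end{proof}

\subsection{Application of the larger sieve}
From now on take $\omega(p)=\min\{v(p),p-1\}$. Then $g(p)\geq v(p)/p$, both when $v(p)<p$ and when $v(p)=p$. Put
\[
\cQ(y)=\{p\equiv3\bmod4:\ y/2<p\leq y\}.
\]
The next proof uses the pair count from Gallagher's larger sieve~\cite{Gallagher}.

\begin{lemma}\label{lem:larger}
If $y$ is sufficiently large and $A(z)\geq y$, then $\rho(\cQ(y))\ll(\log z)^2/y$.
\end{lemma}

\begin{proof}
Let $m=A(z)$, so that $y\leq m\leq z+1$. All sums below run over $p\in\cQ(y)$. By the Cauchy--Schwarz inequality, at least $m^2/v(p)$ ordered pairs of elements of $\cA\cap[0,z]$ are congruent modulo $p$. We count these pairs with weight $\log p$ and sum over $p$. A pair $(a,a')$ with $a\neq a'$ receives total weight at most $\log|a-a'|\leq\log z$. Hence, by~\eqref{eq:pnt} and $y\leq m$,
\[
m^2\sum_p\frac{\log p}{v(p)}\leq m\sum_p\log p+m^2\log z\ll m^2\log z.
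\]
Using~\eqref{eq:pnt}, Cauchy--Schwarz and $v(p)\leq y\,g(p)$, we get
\[
y^2\ll\Big(\sum_p\log p\Big)^2\leq\Big(\sum_p\frac{\log p}{v(p)}\Big)\Big(\sum_p v(p)\log p\Big)
\ll(\log z)(y\log y)\,G(\cQ(y)).
\]
Thus $G(\cQ(y))\gg y/(\log z)^2$, and~\eqref{eq:dyadic} gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $x$ be large and put $y=\min\{A(x),x^{1/4}\}$. By Lemma~\ref{lem:small}, $y\geq(\log x)^5$. Apply Theorem~\ref{thm:sieve} with the two disjoint blocks $\cQ(y)$ and $\cQ(y/2)$, and bound both factors by Lemma~\ref{lem:larger} with $z=x$. Together with~\eqref{eq:product}, this gives
\begin{align}\label{eq:twoblocks}
B(x)\ll\frac{x(\log x)^4}{y^2}\qquad\text{and}\qquad A(x)\gg\frac{y^2}{(\log x)^{9/2}}\geq y\sqrt{\log x}.
\end{align}
Hence $A(x)>y$ for all large $x$, which forces $y=x^{1/4}$. By the symmetry between $\cA$ and $\cB$, the estimates~\eqref{eq:twoblocks} already prove~\eqref{eq:ES}.

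In particular, $A(x^2)\geq\sqrt{x}$ for all large $x$. So we may apply Theorem~\ref{thm:sieve} with the single block $\cQ(\sqrt{x})$, and Lemma~\ref{lem:larger} with $z=x^2$. Using~\eqref{eq:product} once more, we obtain
\[
B(x)\ll\sqrt{x}(\log x)^2\qquad\text{and}\qquad A(x)\gg\frac{\sqrt{x}}{(\log x)^{5/2}}.
\]
Exchanging $\cA$ and $\cB$ gives the other two bounds. \qed

\section*{AI declaration}
This paper was written by Claude, an AI system.

\end{document}
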